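# Linear network coding with a fixed number of terminals: bounded region graphs and a polynomial-time algorithm over all fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed k, we decide in deterministic polynomial time whether an acyclic network with k unit-rate unicast sessions has a scalar linear solution over some field. This was known for k ≤ 2, and for larger k only when the field size is also bounded. The algorithm rests on a structure theorem: the region graph of a minimal linear solution has size bounded in terms of the number of terminals alone. Hence linear solvability is characterized by finitely many topological subnetworks. We also show that a field of size doubly exponential in a polynomial of k always suffices, and that doubly exponential size is sometimes necessary. The positive results hold for arbitrary message demands and for sum-networks.

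## 1. The problem and the results

### Model

A *network* G is a finite acyclic digraph, with parallel arcs allowed. It has k *inputs* s₁,…,s_k of in-degree 0 and m further vertices t₁,…,t_m of out-degree 0, the *outputs*. Inputs and outputs are *terminals*, and all other vertices are *internal*. A *coding vertex* is a vertex of in-degree at least 2.

A *code* over a field F gives each arc e a weight x_e ∈ F. Each input carries one message symbol. Every other vertex carries the weighted sum of the symbols at the tails of its incoming arcs. The weight of a path is the product of its arc weights. The *transfer matrix* has as its (j,i) entry the total weight of the paths from s_i to t_j. We say that G *realizes* M ∈ F^{m×k} if some code has transfer matrix M.

This is scalar linear network coding, written on the line graph. Our vertices are the unit-capacity links of the communication network, together with one link for each message and one for each demanded symbol. Conversely, each of our networks is equivalent to a communication network: replace each vertex v by a link v⁻→v⁺ and each arc uv by a link u⁺→v⁻.

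The *k-unicast* (or k-pairs) problem is the case M = I_k. Arbitrary message demands give matrices whose rows are unit vectors. Sum-networks give the all-ones matrix.

### Previous results

When the number of terminals is unbounded, linear solvability is NP-hard [17], and it can express arbitrary systems of polynomial equations [6, 15]. The main positive results are as follows.

- **One multicast session.** There is a polynomial-time algorithm [11]. With h messages and N receivers, h³N² encoding nodes suffice [13].
- **Two unit-rate sessions.** Wang and Shroff [21] gave a polynomial-time algorithm. Cai, Letaief, Fan and Feng [3] characterized solvable 2-unicast networks by four subnetworks. Song, Cai, Feng and Yuen [19] bounded the number of encoding links and the field size.
- **Three unicast sessions.** There are partial results, such as the connectivity conditions of Huang and Ramamoorthy [9].
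- **Sum-networks.** Solvability has been characterized for two sources or two terminals [16], and for three of each [18]. Song, Cai, Yuen and Feng [20] treated "terminal-separable" networks with three sources.
- **Any fixed number k of unicast sessions.** Iwama, Nishimura, Paterson, Raymond and Yamashita [10] gave a polynomial-time algorithm under the assumption that the field size is also bounded by a constant.

The last result does not decide whether a network is linearly solvable, because the field required could grow with the network. Already for three unicast sessions, I know of no earlier polynomial-time algorithm for that question and no finite characterization. Nor do I know of a bound, depending on k alone, on the field size or on the number of coding vertices.

### New results

A *subnetwork* is obtained by deleting arcs. The *skeleton* of a network H is obtained by deleting isolated internal vertices and suppressing internal vertices with in-degree and out-degree 1. Write ‖H‖ for the number of arcs of the skeleton. A network and its skeleton realize the same matrices, and H has at most ‖H‖ coding vertices.

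Throughout, put

$$c=km,\qquad b(w)=2w\,(12w^3)^{w^3},\qquad \beta=b(c).$$

**Theorem 1 (structure).** Let G have k inputs and m outputs.

(a) For every field F and every M ∈ F^{m×k}, every minimal subnetwork H that realizes M over F satisfies ‖H‖ ≤ β.

(b) There is a single subnetwork G′, with ‖G′‖ bounded by a computable function of c, that realizes exactly the same matrices as G over every field.

In particular, for each k there is a finite list of networks with the following property. A k-unicast network is linearly solvable if and only if it contains a subdivision of a member of the list, with matching terminals. The same holds for any fixed 0/1 demand matrix and any class of fields.

**Theorem 2 (field size).**

(a) If G realizes a 0/1 matrix M over some field, then it does so over a finite field of order at most $2^{2^{O(c^4\log 2c)}}$. The implied constant is absolute and effective.

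(b) For each t ≥ 1 there is a k-unicast network with k = O(t) that is linearly solvable over F_q exactly when q is a power of $2^{2\cdot 3^{t-1}}$.

**Theorem 3 (algorithm).** There are a computable function f and a deterministic algorithm that, given a 0/1 matrix M and a network G with n vertices and arcs in total, does the following.

(a) In time f(c)·n^{O(c)}, it decides whether G realizes M over some field. If so, it finds the smallest such finite field and a code over it.

(b) Given also a prime power q in binary, it decides whether G realizes M over F_q in time f(c)·(n^{O(c)} + (log q)^{O(1)}).

Theorems 2(a) and 3 extend to vector linear codes of any fixed dimension d, with c = kmd². To see this, replace each vertex by d copies, each arc by a complete bipartite graph, and M by M ⊗ I_d.

### The idea and its sources

Our argument has a parallel in the region method of Song, Cai, Yuen and Feng [20]. They contract the network to its *region graph*, in which every non-source region is led by a coding vertex. They then use *super regions*: the vertices separated from the inputs by a set Θ can carry only combinations of the symbols on Θ. For their networks, they close up the constraints forced in this way and show that no other constraint exists.

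We prove a statement of this kind for a long homogeneous stretch of an arbitrary network. Between two minimum cuts, the super regions force certain entries of the transfer matrix to vanish. We show that every matrix with those zeros can be realized, with part of the stretch left unused. Consequently, minimal solutions have bounded region graphs. The freedom in [20] comes from generic vectors over a large field. Ours comes from elementary operations, so it is available over every field.

Thinning the cuts and then sweeping the graph is, as far as I know, also the strategy of [10]. Such sweeps go back to Fortune, Hopcroft and Wyllie [7]. Passing to a homogeneous sequence of linked cuts is a standard device in graph minor theory. Theorem 2(b) is a quantitative instance of the universality phenomenon of [6].

## 2. Minimal solutions are narrow

Fix a topological order of G with the inputs first and the outputs last. Subnetworks inherit this order. A *gap* is a position between two consecutive vertices. The *width* of a subnetwork is the largest number of its arcs that cross one gap. Width does not increase when arcs are deleted, and it is subadditive under unions.

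**Lemma 4.** A minimal subnetwork H that realizes M over F has width at most c.

*Proof.* Take a code x on H that realizes M, and let E be the set of arcs crossing some gap. No path contains two arcs of E. Therefore

$$M=M_0+\sum_{e\in E}x_eM_e,$$

where the m×k matrices M₀ and M_e do not depend on the weights on E.

Suppose |E| > c. Then there is a relation Σ λ_e M_e = 0 with λ_g ≠ 0 for some g ∈ E. Replace each x_e, for e ∈ E, by x_e − (x_g/λ_g)λ_e. The transfer matrix is unchanged and g now has weight 0. This contradicts minimality. ∎

## 3. Long narrow networks have a redundant arc

**Proposition 5.** Let w ≥ 1, and let H have width at most w and ‖H‖ > b(w). Then H has an arc e such that H − e realizes the same matrices as H over every field.

We need two lemmas. Let D be a loopless digraph on {1,…,r}. A *D-operation* on a vector y ∈ F^r is one of the following:

- multiplication by a diagonal matrix, possibly singular;
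- an addition y_j ← y_j + λy_i, where (i,j) is an arc of D and λ ∈ F.

Every vertex counts as reachable from itself.

**Lemma 6.** Let T ∈ F^{r×r} satisfy T_{ji} = 0 whenever j is not reachable from i in D. Then y ↦ Ty is a composition of at most 9r³ D-operations.

*Proof.* First let i = i₀, i₁, …, i_ℓ = j be a path in D with distinct vertices and ℓ ≥ 1. For a = 1,…,ℓ−1 in turn, add coordinate i_{a−1} to coordinate i_a. Add λ times coordinate i_{ℓ−1} to coordinate j. Then undo the first ℓ−1 additions in reverse order. The net effect is

$$y_j\leftarrow y_j+\lambda(y_{i_0}+\dots+y_{i_{\ell-1}}).$$

If ℓ ≥ 2, repeat this for the path i₁,…,i_ℓ with −λ in place of λ. In at most 4r operations we have performed y_j ← y_j + λy_i and changed nothing else. Call this a *long addition*.

Next, any a×a matrix can be made diagonal by at most 2a² row and column additions. Indeed, if it is nonzero, at most two additions make its top left entry nonzero. Another 2(a−1) clear the rest of the first row and column, and we recurse.

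Now process the strong components of D, taking each component before all the other components from which it is reachable. For a component Q, do two things.

1. Apply the block T_{QQ} to the coordinates in Q. This takes one diagonal operation and at most 2|Q|² long additions.
2. For each j ∈ Q and i ∉ Q with T_{ji} ≠ 0, add T_{ji}y_i to y_j by a long addition. The component of i has not been processed, so y_i still has its original value.

The result is Ty. We used at most 2r² long additions and r diagonal operations, hence at most 8r³ + r ≤ 9r³ operations. ∎

**Lemma 7.** Consider a row of a^h blocks. Let φ be an integer-valued function on its nonempty intervals that is monotone under inclusion, in either direction, and takes at most h values. Then some interval I splits into a consecutive intervals, each with φ-value φ(I).

*Proof.* Split the row into a equal parts. If some part has a different value, pass to that part and repeat. If this happened h times, monotonicity would give h+1 distinct values. ∎

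### Proof of Proposition 5

An arc that lies on no input–output path can be deleted. So assume there is no such arc. Put N = 12w³.

**Step 1: there are many coding vertices.** Let z be the number of internal coding vertices. Every in-degree is at most w, and at most w arcs enter outputs. Call an internal vertex a *fork* if it has in-degree 1 and out-degree at least 2.

The sum of (out-degree − in-degree) over the internal vertices equals the number of arcs entering outputs minus the number leaving inputs. So it is at most w. Each fork contributes at least 1, each coding vertex at least −w, and every other internal vertex 0. Hence there are at most w(z+1) forks.

Each arc of the skeleton ends at an output, an internal coding vertex or a fork. Thus

$$\|H\|\le w+wz+w(z+1)=2w(z+1).$$

Since ‖H‖ > b(w), we get $z\ge N^{w^3}$.

**Step 2: slabs.** Let g₀ be the gap after the last input, and let g_i be the gap after the i-th internal coding vertex. Subdivide each arc once for every g_i that it crosses. Let V_i be the set of new vertices at g_i, and call it a *level*. Subdivision does not change the realizable matrices. Deleting a piece of a subdivided arc has the same effect as deleting the whole arc. So it suffices to find a redundant arc in the subdivided network.

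For a < b, the *slab* H[a,b] is the subgraph induced by V_a,…,V_b and the old vertices between g_a and g_b. It is a network with inputs V_a and outputs V_b, and it contains a coding vertex together with all its incoming arcs. Every input–output path of H meets each level exactly once. Therefore, changing the code on a slab while preserving the slab's transfer matrix preserves the transfer matrix of H.

**Step 3: a homogeneous stretch.** For a slab J, let κ(J) be the maximum number of vertex-disjoint paths from its first level to its last. Then 1 ≤ κ(J) ≤ w, and κ can only increase on passing to a subslab.

Apply Lemma 7 to the first $N^{w^3}$ slabs H[i−1,i], with $a=N^{w^2}$ and h = w. We obtain a slab J, divided into $N^{w^2}$ consecutive slabs that we now call blocks, such that J and all its blocks have the same value κ = r. Every union of consecutive blocks then has κ = r as well.

Fix vertex-disjoint paths P₁,…,P_r across J, and call them *pipes*. A *bridge from i to j*, for i ≠ j, is a directed path from a vertex of P_i to a vertex of P_j with no interior vertex on any pipe. For a subslab J′ of J, let D(J′) be the digraph on {1,…,r} that has the arc (i,j) when J′ contains a bridge from i to j.

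The digraph D(J′) is monotone in J′. Its number of arcs takes at most r² − r + 1 ≤ w² values. Apply Lemma 7 to the blocks, with a = N and h = w². We obtain a slab K, divided into consecutive slabs K₁,…,K_N, such that

$$\kappa(K_h)=r\quad\text{and}\quad D(K_h)=D(K)=:D\qquad(1\le h\le N).$$

Let W_{h−1} and W_h be the first and last levels of K_h. From now on, restrict the pipes to K.

The slab K₂ contains a coding vertex, and at most one of its incoming arcs lies on a pipe. Choose an arc e of K₂ that lies on no pipe. This choice depends on neither a field nor a code.

Let x be any code on K, over any field. We will construct a code on K that has the same transfer matrix and gives e weight 0.

**Step 4: the forced constraints.** By Menger's theorem, some set C of r vertices of K₁ meets every W₀–W₁ path. Likewise, some set C′ of r vertices of K_N meets every W_{N−1}–W_N path. The r pipes are disjoint, so P_i contains exactly one vertex u_i of C and exactly one vertex u′_i of C′. Using the weights x, define three matrices.

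- For v ∈ W₀, let A_{iv} be the total weight of the v–u_i paths that meet C only in their last vertex.
- Let T_{ji} be the total weight of all u_i–u′_j paths.
- For v ∈ W_N, let B_{vj} be the total weight of the u′_j–v paths that meet C′ only in their first vertex.

A path with one vertex has weight 1.

Split each W₀–W_N path at its first vertex in C and at its last vertex in C′. Since K is acyclic, this is a bijection onto the concatenable triples of paths just described. Hence the transfer matrix of K is BTA.

Cut a u_i–u′_j path at all its vertices that lie on pipes. Each piece either starts and ends on the same pipe or is a bridge in K. So T_{ji} = 0 unless j is reachable from i in D. In the language of [20], u′_j lies in the super region generated by those u_i for which i reaches j.

**Step 5: the new code on K₁ and K_N.** Let L be the set of vertices of K reachable from W₀ by a path disjoint from C. Then L ⊆ V(K₁)∖W₁. Also W₀ ⊆ L ∪ C, and every arc with its tail in L has its head in L ∪ C.

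The part of P_i from u_i to W₁ is disjoint from L. Otherwise, we could reach a vertex of P_i after u_i while avoiding C, and then follow P_i to W₁. This would be a W₀–W₁ path disjoint from C.

Define the new code on K₁ as follows:

- keep the old weight on every arc with its tail in L;
- put weight 1 on each P_i from u_i to W₁;
- put weight 0 on all other arcs.

A path of nonzero weight across K₁ now stays in L until it meets some u_i, and then follows P_i. So if y is the vector of symbols on W₀, the pipe vertices in W₁ carry Ay.

Treat K_N symmetrically. Let R be the set of vertices that reach W_N by a path disjoint from C′. Keep the old weight on every arc with its head in R. Put weight 1 on each P_j from W_{N−1} to u′_j, and weight 0 elsewhere. By the same argument with all arcs reversed, K_N now applies B to the symbols on the pipe vertices of W_{N−1}.

**Step 6: the new code in the middle.** Each of K₂,…,K_{N−1} can perform any one D-operation on the vector of pipe symbols. Start with weight 1 on its pipe arcs and 0 on its other arcs, which gives the identity.

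- For a diagonal operation, change the weight of one arc on each pipe.
- For y_j ← y_j + λy_i, choose a bridge from i to j in that slab. One exists because D(K_h) = D. It shares no arc with a pipe. Give one of its arcs weight λ and the others weight 1.

By Step 4 and Lemma 6, T is a composition of at most 9r³ ≤ N − 3 D-operations. Perform them in order in K₃,…,K_{N−1}. Use the identity code in any slabs left over, and in K₂.

The new code on K has transfer matrix BTA and gives e weight 0. ∎

## 4. Proof of Theorem 1

(a) A minimal H has width at most c by Lemma 4. By Proposition 5 and minimality, ‖H‖ ≤ b(c) = β.

(b) Call a subnetwork H *small* if it has width at most c and ‖H‖ ≤ β. Up to isomorphisms that fix the terminals, the number of skeletons with at most β arcs is bounded by a computable number τ = τ(c).

For each skeleton that occurs among the small subnetworks of G, choose one small subnetwork with that skeleton. Let U be the union of the chosen subnetworks. By Lemma 4 and part (a), U realizes the same matrices as G over every field. Its width is at most cτ. Apply Proposition 5 repeatedly with w = cτ, until we reach a subnetwork G′ with ‖G′‖ ≤ b(cτ). ∎

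## 5. Proof of Theorem 2

### The upper bound

We use three published results. The *height* of an integer polynomial is the logarithm of the largest absolute value of its coefficients.

**(B) Bézout's inequality** [8]. Over an algebraically closed field, consider the affine zero set of s polynomials of degree at most d, where d ≥ 1. The degrees of its irreducible components sum to at most d^s.

**(N) Arithmetic Nullstellensatz** [4, first theorem of the introduction, for affine space]. Suppose s ≤ ν+1 nonconstant polynomials in ℤ[x₁,…,x_ν], of degree at most d and height at most h, have no common complex zero. Then the ideal they generate contains an integer α ≠ 0 with

$$\log|\alpha|\le d^s\bigl(sh+(4\nu+8)\log(\nu+3)\bigr).$$

**(R) Reduction modulo primes** [5, Theorem 2.1]. Suppose s integer polynomials in ν ≥ 1 variables, of degree at most d and height at most h, have finitely many common complex zeros. Then there is a positive integer α with

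$$\log\alpha\le(11\nu+4)d^{3\nu+1}h+(55\nu+99)\log((2\nu+5)s)\,d^{3\nu+2}$$

such that, for every prime p ∤ α, they have the same number of common zeros over $\overline{\mathbb F}_p$.

By Theorem 1(a), we may replace G by a skeleton with at most β arcs. Realizing M is then a system Σ of at most c equations in at most β variables. Each equation has degree at most 1 in each variable, and its coefficients lie in {0, ±1}. Put Δ = β^c.

**Claim.** Suppose Σ has a solution over an algebraically closed field Ω, and S ⊆ Ω has more than Δ elements. Then we can substitute elements of S for some of the variables so that the solution set becomes finite and nonempty. At that point at most c variables remain, and there are at most Δ solutions.

*Proof.* Suppose the current solution set is infinite. Take an irreducible component Y of positive dimension, and a coordinate x that is nonconstant on Y. By (B), deg Y ≤ Δ.

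Let Ỹ be the normalization of the projective closure of Y. The pullback to Ỹ of the hyperplane at infinity has degree deg Y with respect to the pulled-back hyperplane class, which is ample. So it has at most Δ prime components.

For each λ ∈ S, the nonconstant rational function x − λ vanishes along some prime divisor of Ỹ. Distinct values of λ give distinct divisors. So for some λ ∈ S this divisor is not at infinity, and x takes the value λ on Y.

Substitute x = λ and repeat. There are always at most c equations, each of degree at most β. When the solution set becomes finite, Krull's height theorem shows that at most c variables remain, and (B) bounds the number of solutions. ∎

Suppose Σ is solvable over some field of characteristic p > 0. By the Nullstellensatz it is solvable over $\overline{\mathbb F}_p$. Apply the Claim with S the subfield of order p^a, where Δ < p^a ≤ pΔ. The Frobenius map of S permutes the at most Δ resulting solutions. So Σ has a solution in a field of order at most

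$$(p\Delta)^\Delta. \tag{1}$$

It remains to find such a prime p with log p ≤ β^{O(c)}.

*Case 1: Σ has no complex solution.* Discard the equations that vanish identically. No remaining equation is constant, because a nonzero constant would be ±1, and Σ is solvable over some field. Add dummy variables so that ν = β ≥ c. Then (N), with h = 0, gives an integer α with log|α| ≤ β^{O(c)}. The field over which Σ is solvable has a characteristic p that divides α.

*Case 2: Σ has a complex solution.* Apply the Claim with S = {0,1,…,Δ}. If no variable remains, Σ has an integer solution and p = 2 works. Otherwise, we have a system in at most c variables with a finite nonempty solution set. Its coefficients are integers of absolute value at most (2Δ)^β. By (R) there is an α with log α ≤ β^{O(c)} such that Σ is solvable in every characteristic p ∤ α. Take p to be a prime factor of α+1.

In both cases, (1) is at most $2^{\beta^{O(c)}}$. Since log β = O(c³ log 2c), part (a) follows. ∎

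### The lower bound

Consider the equations

$$1+1=0,\qquad y_{i+1}=y_i^3\quad(1\le i<t),\qquad y_t^2+y_t+1=0.$$

They are solvable in F_q exactly when q is even and F_q has an element of multiplicative order 3^t. Since 2 is a primitive root modulo 3^t, this says that q is a power of $2^{2\cdot3^{t-1}}$.

The equations involve O(t) additions and multiplications. Apply the classical von Staudt constructions, which fix a projective frame and then perform each field operation by a bounded number of joins and meets. We obtain O(t) incidence and non-incidence conditions on O(t) points and lines, which are not otherwise required to be distinct. These conditions can be met in the projective plane over F exactly when the equations are solvable in F.

We can arrange that every point and every line occurs in exactly one non-incidence condition. To copy a point p, add lines ℓ and ℓ′ through p, and a point that lies on ℓ′ but not on ℓ. Any further point required to lie on both ℓ and ℓ′ must equal p. Lines are copied dually. Move each original non-incidence condition to fresh copies of its point and its line. Then give each point or line that occurs in no non-incidence condition a new partner, required only to be non-incident with it. These changes preserve satisfiability over every field, and the size remains O(t).

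Number the points and the lines from 1 to k so that the non-incident pairs have equal indices. Write them in homogeneous coordinates and rescale. The conditions now ask for vectors p₁,…,p_k and ℓ₁,…,ℓ_k in F³ such that

$$\langle p_i,\ell_i\rangle=1\ \text{ for all } i,\qquad \langle p_j,\ell_i\rangle=0\ \text{ for }(j,i)\in Z,$$

where Z is a set of off-diagonal pairs.

As in linear index coding [2], build a network with three internal vertices. Each receives an arc from every input and sends an arc to every output. Add a direct arc s_i→t_j for every off-diagonal pair (j,i) ∉ Z.

Let ℓ_i list the weights from s_i to the three internal vertices, and let p_j list the weights from them to t_j. The (j,i) entry of the transfer matrix is ⟨p_j,ℓ_i⟩, plus a free weight if the direct arc is present. So the network realizes I_k exactly when the required vectors exist. ∎

## 6. Proof of Theorem 3

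We first list the skeletons of all small subnetworks of G, together with one subnetwork for each.

Process the vertices in the fixed topological order. At each vertex, choose which of its outgoing arcs to keep. A kept arc is *live* if its head has not yet been processed. To define the *state* of a partial choice, take the processed vertices and the kept arcs, and give each live arc its own new head, labelled with the name of that arc. The state is the skeleton of this graph, up to isomorphisms that preserve the terminals and the labels.

Discard a state if it has more than c live arcs or more than β arcs in all. No small subnetwork is lost in this way. The live arcs are exactly the kept arcs that cross the current gap. The arcs of the state correspond to the kept arcs whose tails are not suppressed. Their number never decreases, because the degrees of processed vertices are final.

The next state is determined by the current state and the choice at the next vertex v. Merge the heads of the live arcs that enter v into the vertex v, attach the chosen outgoing arcs, and suppress or delete v if appropriate. It is therefore enough to store one partial choice for each state.

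At each step there are at most f₀(c)(n+1)^c states, for a computable f₀. Each has at most (n+1)^c admissible choices. So we obtain the list in time f(c)·n^{O(c)}, and it has at most τ(c) members. By Lemma 4 and Theorem 1(a), G realizes M over a field if and only if some listed skeleton does.

**(a)** Go through the finite fields in increasing order of size, up to the bound in Theorem 2(a). For each field, try all codes on all listed skeletons. The time this takes depends only on c. If no code realizes M, then G realizes M over no field.

Otherwise, lift the first successful code to G. Each skeleton arc corresponds to a path in the stored subnetwork. Put the arc's weight on the first arc of that path and 1 on the rest of the path. Put 0 on all arcs outside the subnetwork.

**(b)** We use Ax's theorem on finite fields [1] in the following form. Given a first-order sentence θ in the language of rings, one can compute an integer q₀ and a Boolean combination of sentences "∃y: g(y) = 0", with g ∈ ℤ[y], that is equivalent to θ in every finite field of order greater than q₀.

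For each listed skeleton, apply this to the sentence stating that the skeleton realizes M. If q ≤ q₀, use exhaustive search. Otherwise, find the characteristic p by extracting integer roots of q, and reduce each g modulo p. A nonzero g ∈ F_p[y] has a root in F_q exactly when gcd(g, y^q − y) is nonconstant. Repeated squaring modulo g tests this deterministically in time polynomial in deg g and log q. ∎

## 7. What is not proved

The results concern acyclic networks and linear codes of fixed dimension. Solvability by vector linear codes of unbounded dimension is undecidable in general [12], and so is solvability by arbitrary codes [14]. This paper does not determine whether those problems become decidable when the number of terminals is fixed.

The finite list for k-unicast is computable, but I have not written it out for k = 3. I also do not know whether β can be replaced by a polynomial in k and m.
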